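\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\def\Vol{\operatorname{Vol}}
\def\MinVol{\operatorname{MinVol}}
\def\Spin{\mathrm{Spin}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\re{{\mathbb R}}
\def\CP{{\mathbb{CP}}}
\def\T{{\mathcal T}}

\begin{document}
\title[Collapsing and cobordism]{Collapsing representatives of cobordism classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed spin $n$-manifold with a map to an arbitrary space $X$ is spin cobordant over $X$ to a manifold with a $\T$-structure, provided that its fundamental class vanishes in $H_n(X;\Z)$. Such a manifold collapses with sectional curvature bounded from below. When $X$ is a point this gives a theorem of Paternain and Petean. The result also holds for oriented, complex and symplectic cobordism, twisted by any vector bundle. We also prove that, for an arbitrary tangential structure $B\to BO$, every cobordism class with zero fundamental class in the homology of $B$ contains a manifold whose volume collapses with bounded curvature.
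\end{abstract}

\maketitle

\section{Introduction}

This paper asks which cobordism classes contain manifolds whose volume can be collapsed under a curvature bound. For a closed smooth manifold $M$, not necessarily connected, the relevant invariants are Gromov's minimal volumes \cite{G}
\[\MinVol(M)=\inf_{|K_g|\le 1}\Vol(M,g),\qquad \Vol_K(M)=\inf_{K_g\ge -1}\Vol(M,g),\]
where $K_g$ is the sectional curvature of the metric $g$.

The usual way to make them vanish is to find a {\it $\T$-structure}, that is, a family of commuting torus actions on open sets covering $M$. J. Cheeger and M. Gromov \cite{CG} showed that a {\it polarized} $\T$-structure forces $\MinVol(M)=0$. G. Paternain and J. Petean \cite{PP0} showed that any $\T$-structure forces the vanishing of $\Vol_K(M)$ and of the minimal entropy. In the other direction, $\Vol_K(M)=0$ implies that the simplicial volume of $M$ is zero \cite{G}. The following problem is posed in \cite{PP}.

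\medskip
\noindent{\bf Question 1.} {\it Does $\Vol_K$ vanish for all closed simply connected manifolds of dimension at least five?}
\medskip

As a step towards an answer, Paternain and Petean proved that every spin cobordism class of positive dimension contains a manifold with $\Vol_K=0$ \cite[Theorem A]{PP}. Their proof combines the $\mathbb{HP}^2$-bundles of S. Stolz with a collapse of one of Joyce's manifolds of holonomy $\Spin(7)$.

Spin cobordism forgets the fundamental group, and indeed most of the homotopy type. To retain this information one works over a space. Let $X$ be a CW complex with a stable real vector bundle $\xi$, and let $G$ be one of the stable groups $1$, $Sp$, $U$, $\Spin$, $SO$. For $n\ge1$ let $\Omega_n^G(X;\xi)$ be the cobordism group of closed $n$-manifolds $M$ with a map $f:M\to X$ and a $G$-structure on $TM-f^*\xi$. The {\it fundamental class} of such a cobordism class is
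\[f_*[M]\in H_n(X;\Z^\xi),\]
where the coefficients are twisted by $w_1(\xi)$. It can obstruct collapse: if its $\ell^1$-seminorm is positive, then every representative has positive simplicial volume. We show that there are no further obstructions.

\medskip
\noindent{\bf Theorem A.} {\it Let $G$ be $\Spin$, $SO$, $U$ or $Sp$. For any $X$ and $\xi$, every element of $\Omega^G_n(X;\xi)$ with zero fundamental class is represented by a manifold $N$ with a $\T$-structure. In particular $\Vol_K(N)=0$ and $N$ has zero minimal entropy.}
\medskip

Taking $G=\Spin$ and $X$ a point, we recover the theorem of Paternain and Petean without using special holonomy. In general, since $\Vol_K$ is additive under disjoint union, {\it the infimum of $\Vol_K$ over a class in $\Omega^G_n(X;\xi)$ depends only on its fundamental class}. No prime is inverted, and there is no restriction on the fundamental group.

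Recall that a closed connected manifold $M$ is {\it inessential} if its integral fundamental class, twisted if necessary, maps to zero in the homology of $B\pi_1(M)$. Take $X=B\pi_1(M)$ and let $\xi$ be the orientation line bundle. The handle argument of Gromov and Lawson (see \cite{GL,RS}) then gives the following consequence of Theorem A.

\medskip
\noindent{\bf Corollary.} {\it Let $M$ be an inessential manifold of dimension at least five. Suppose that $M$ is spin, or that its universal cover is not spin. Then $M$ is obtained from a manifold with a $\T$-structure by surgeries of codimension at least three.}
\medskip

The structure in Theorem A cannot always be polarized, because Pontryagin numbers obstruct $\MinVol=0$. Our second result, on which the first rests, concerns two-sided curvature bounds.

\medskip
\noindent{\bf Theorem B.} {\it Let $G=1$. For any $X$ and $\xi$, every element of $\Omega^G_n(X;\xi)$ with zero fundamental class is represented by a manifold $N$ with a polarized $\T$-structure. In particular $\MinVol(N)=0$.}
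\medskip

A pair $(X,\xi)$ is the same thing as a tangential structure $B\to BO$, so Theorem B applies to all such cobordism theories at once. It shows that {\it the infimum of $\MinVol$ over a $B$-cobordism class depends only on its fundamental class in the homology of $B$}. In both theorems $N$ can be taken connected if $X$ is connected and $n\ge3$.

The proofs use a homology theory which measures the failure of a cobordism class to contain a $\T$-structure. The complement of the zero set of a section of a complex line bundle has a circle action near its end, and this makes the theory complex oriented. The open torus orbits in a bundle of projective spaces then show that all complex cobordism classes of positive dimension vanish in it. These two facts force the theory to split into copies of ordinary homology at every prime.

The idea of reducing a geometric problem from cobordism to a smaller homology theory by means of fibre bundles comes from positive scalar curvature, where it is due to Stolz and R. Jung; see \cite{S,RS,F1}. For spin manifolds that reduction stops at connective real $K$-theory, whereas ours continues to integral homology. At the prime $2$ we use theorems of Stolz \cite{S} and S. F\"uhring \cite{F2} on projective plane bundles. The splitting in Subsection \ref{split} is in the spirit of known criteria for a ring spectrum to be an Eilenberg--Mac Lane spectrum \cite{Ru,W}.

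We do not answer Question 1. The manifold $N$ is only cobordant to the given one, and we prove no surgery theorem. We also leave open the natural completion of Theorem A:

\medskip
\noindent{\bf Question 2.} {\it If $X$ is simply connected, does every element of $\Omega_n^{\Spin}(X)$, $n\ge1$, contain a manifold with $\Vol_K=0$?}
\medskip

By Theorem A this is now a question about integral homology classes.

\section{Preliminaries on $\T$-structures}

We need to cut and paste $\T$-structures that are defined on only part of a manifold. For this it is convenient to include invariant cut-off functions in the data. A {\it system} on a manifold $V$, possibly non-compact, is a finite unordered family of {\it members} $(\varphi_i,T_i)$ such that:
\begin{enumerate}
\item $\varphi_i:V\to[0,\infty)$ is smooth;
\item $T_i$ is a torus of positive dimension acting smoothly on $U_i=\{\varphi_i>0\}$, with finite kernel on each component;
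\item each $T_i$ preserves every $\varphi_j|_{U_i}$, and the actions commute on the overlaps.
\end{enumerate}
Members with $\varphi_i\equiv0$ are discarded, and the empty family is allowed. The {\it core} of the system is the closed set $V-\bigcup U_i$. A map defined on $V$ is {\it invariant} if it is constant on the orbits of all the $T_i$. The system is {\it regular} if, for each non-empty set $J$ of indices, the orbits of $\prod_{j\in J}T_j$ on $\bigcap_{j\in J}U_j$ have locally constant dimension.

On a closed manifold, a system with empty core is a $\T$-structure in the sense of \cite[Section 2]{PP}. If the system is regular, the tori generated on the overlaps act locally freely once their kernels are divided out. The structure is then polarized in the sense of \cite{CG}.

Fix a smooth unbounded function $\lambda:\re\to[0,\infty)$ which vanishes on $(-\infty,0]$ and has positive derivative on $(0,\infty)$. We use three operations on systems. Each of them preserves regularity.

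\smallskip
{\it Products.} The members of systems on $V$ and $V'$ together form a system on $V\times V'$. Its core is the product of the cores.

\smallskip
{\it Pull-backs.} Let $f:V\to P$ be smooth and invariant, and let $P'\to P$ be transverse to $f$. Then $V\times_PP'$ inherits a system, for which the projection to $P'$ is invariant. To check (2), note that the normal bundle of $V\times_PP'$ in $V\times P'$ is pulled back by an invariant map. A group element fixing an open subset of $V\times_PP'$ therefore also fixes the normal spaces there, and so fixes an open subset of $V\times P'$.

Transversality can be achieved by composing $f$ with a diffeomorphism of $P$ close to the identity. This preserves invariance.

\smallskip
{\it Cutting.} Let $\psi:V\to[0,\infty)$ be smooth and invariant, with compact zero set. Choose a compact neighbourhood $C$ of the zero set, and a regular value $\varepsilon>0$ smaller than the minimum of $\psi$ on the frontier of $C$. Since orbits are connected,
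\[V_\varepsilon=C\cap\{\psi\le\varepsilon\}\]
is a compact invariant manifold with boundary. To obtain a collar, replace it by
\[\{(v,t)\in V_\varepsilon\times(-\infty,1]:\ \psi(v)=\varepsilon-\lambda(-t)\}.\]
This adds a cylinder $\partial V_\varepsilon\times[0,1]$ on which the system and all invariant maps are products. We do so tacitly before gluing. The same procedure provides a collar on the other side of the level set.

\smallskip
The next lemma accounts for the statement about connectedness in the Introduction.

\begin{Lemma}\label{conn}
Suppose that $X$ is connected and $n\ge3$. If a class in $\Omega_n^G(X;\xi)$ has a representative carrying a (regular) system with empty core, then it has a connected one.
\end{Lemma}

\begin{proof}
The zero class is represented by $S^1\times S^{n-1}$, so it suffices to join two components $N_1$ and $N_2$. In each of them choose a maximal $J$ with $\bigcap_{j\in J} U_j\ne\emptyset$, and a principal orbit in this intersection. The orbit has a neighbourhood $T^r\times D^{n-r}$, $r\geq1$, on which all the tori act through $T^r$. Add as a new member a circle in $T^r$, with an invariant bump function equal to $1$ near the orbit. Then cut off the old functions in a smaller tube. We obtain an open set $S^1\times D^{n-1}$ on which only one circle acts.

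This set contains a tube $S^1\times S^1\times D^{n-2}$, where the second circle is a standard rotation of $D^{n-1}$. Repeat the procedure, this time keeping the second circle. Now remove a tube around one of its orbits from each $N_i$, and glue the boundaries equivariantly. The result carries a (regular) system with empty core.

The two orbits are unknotted circles in balls, with their standard framings. Hence the result is $N_1\#N_2\#(S^2\times S^{n-2})$. Both choices of local orientation in the connected sum can be realized, by using a reflection of $S^{n-2}$ in the gluing. For a suitable choice the result represents $[N_1]+[N_2]$, since $S^2\times S^{n-2}$ is a framed boundary.
\end{proof}

\section{Cobordism modulo $\T$-structures}

Let $P$ be a manifold, $A\subset P$ an open set and $\xi$ a virtual vector bundle on $P$. An {\it $n$-cycle} consists of an $n$-manifold $V$ without boundary, a system on $V$, a smooth invariant map $f:V\to P$ and a stable $G$-structure on $TV-f^*\xi$. The manifold $V$ need not be compact, but we require that
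\[\mathrm{core}(V)-f^{-1}(A)\quad\text{is compact.}\]
A {\it cobordism} is an $(n+1)$-manifold with boundary carrying the same data and satisfying the same condition, with all data of product form on a closed collar. Cobordism classes form an abelian group $R_n^G(P,A;\xi)$ under disjoint union. We omit $A$ or $\xi$ when they are empty or zero. These groups are modelled on the relative cobordism groups of actions of P. Conner and E. Floyd \cite{CF}.

{\it When $G=1$ we admit only regular systems, and we write $R$ for $R^G$.} There is a forgetful map $R\to R^G$ for every $G$. We shall use three rules.
\begin{enumerate}
\item[(a)] The class of $V$ is unchanged if $V$ is replaced by an invariant open set $V'$ containing $\mathrm{core}(V)-f^{-1}(A)$. A cobordism is obtained by deleting $(V-V')\times[1/2,1]$ from $V\times[0,1]$.
\item[(b)] The class is unchanged if members are added to the system, provided that the result is still a cycle. Indeed, their functions can be switched on along $V\times[0,1]$. In particular, it does not matter how members on different components are grouped.
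\item[(c)] If members can be added in this way so that the core becomes empty, then the class is zero. This follows from (a) and (b).
\end{enumerate}

A closed manifold with the empty system is a cycle. This defines a homomorphism
\[\rho:\Omega_n^G(P;\xi)\longrightarrow R_n^G(P;\xi).\]

\begin{Lemma}\label{closed}
Every element of the kernel of $\rho$ is represented by a closed manifold with a system whose core is empty. The system is regular if $G=1$.
\end{Lemma}

\begin{proof}
If $\rho[M]=0$, then $M=\partial W$, where $W$ has a system with compact core containing $M$. Cut $W$ using $\psi=\sum\varphi_i$. The compact manifold $W_\varepsilon$ is a cobordism from $M$ to a closed invariant hypersurface on which $\sum\varphi_i=\varepsilon$.
\end{proof}

\begin{Proposition}\label{theory}
The groups $R_*^G(P,A)$ form a homology theory with a unital, associative and graded commutative product. If $\nu\to P$ is a vector bundle of rank $k$, then $V\mapsto f^*\nu$ induces an isomorphism
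\[R_n^G(P;\xi)\cong R^G_{n+k}(\nu,\nu-P;\xi+\nu).\]
\end{Proposition}

\begin{proof}
Cylinders give homotopy invariance, rule (a) gives excision, and the product is the cartesian product.

To define the boundary map, choose a smooth function $g\ge0$ on $P$ with zero set $P-A$. Cut a relative cycle $V$ using $\psi=\sum\varphi_i+g\circ f$. The core of $\partial V_\varepsilon$ is compact and lies over $A$, so $\partial V_\varepsilon\cap f^{-1}(A)$ is a cycle in $A$. The same construction on cobordisms and cylinders shows that its class depends only on the class of $V$.

Consecutive maps in the sequence of the pair compose to zero. A cycle in $A$ is zero in $(P,A)$ by (a). The boundary of an absolute cycle $V$ bounds the part of $V-\operatorname{int}V_\varepsilon$ lying over $A$. Finally, $\partial V_\varepsilon$ bounds $V_\varepsilon$ in $P$. We check the three reverse inclusions.

Suppose that a cycle in $A$ bounds $W$ in $P$. The interior of $W$ is a relative cycle. Its boundary is cobordant to the given cycle through the part of $W-\operatorname{int}W_\varepsilon$ lying over $A$.

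Suppose that an absolute cycle $V$ bounds $W$ in $(P,A)$. Let $\chi\geq0$ be a function of the collar coordinate which vanishes near $V$ and equals $1$ outside the collar. Cut $W$ using $\sum\varphi_i+\chi\cdot(g\circ f)$, and delete the corner of $W_\varepsilon$. This gives a cobordism from a neighbourhood of the core of $V$ to a cycle whose core lies over $A$. By (a), the class of $V$ comes from $A$.

Suppose that the boundary of a relative cycle $V$ bounds $W$ in $A$. Delete $\partial V_\varepsilon-f^{-1}(A)$ from $V_\varepsilon$ and glue in $W$. The result is an absolute cycle, which by (a) has the same relative class as $V$.

It remains to prove the last assertion. Given a cycle $f:V\to\nu$ for $(\nu,\nu-P)$, shrink $V$ to $\operatorname{int}V_\varepsilon$. Translate $f$ by a small generic section so that it becomes transverse to $P$, and put $V_0=f^{-1}(P)$. The same construction applies to cobordisms, and gives a left inverse of the map in the statement. Let $\chi:[0,1]\to[0,1]$ equal $0$ near $0$ and $1$ near $1$. The pull-back
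\[\{(v,e,t)\in V\times\nu\times[0,1]:\ f(v)=\chi(t)e\},\]
mapped to $\nu$ by $e$, is a cobordism from $(f|_{V_0})^*\nu$ to $V$. So the left inverse is also a right inverse.
\end{proof}

Every finite CW pair is homotopy equivalent to a pair $(P,A)$. By Adams' representability theorem \cite{A1}, the theory is therefore represented by a connective spectrum, again denoted $R^G$. {\it We identify maps of spectra which agree on all finite subspectra}; such maps induce the same transformation of homology theories. With this convention $R^G$ is a commutative ring spectrum, and $R\to R^G$ and $\rho:MG\to R^G$ are ring maps.

Write $P^\alpha$ for the Thom spectrum of a virtual bundle $\alpha$, normalized to have its bottom cells in dimension zero. Proposition \ref{theory} identifies $R^G_n(P;\xi)$ with $R^G_n(P^{-\xi})$. If $P$ is closed, Atiyah duality then gives
\begin{equation}\label{dual}
(R^G)^0(P^\alpha)=R^G_{\dim P}(P;TP+\alpha).
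\end{equation}
Under this duality, restriction to a submanifold is induced by the Pontryagin--Thom collapse. By the proof above, it is given by taking a transverse preimage. Hence, as in ordinary cobordism, pull-backs and cup products in (\ref{dual}) are given by transverse fibre products of cycles.

\section{Collapsing volume with bounded curvature}

In this section we prove Theorem B. All systems are regular. For standard facts on complex orientations, $MU$ and $BP$ we refer to \cite{A2,Ra}.

\subsection{A complex orientation}
Let $L$ be a Hermitian line bundle over a closed manifold $P$, and let $s$ be a section transverse to zero. Put
\[V(s)=\{(x,v,t):\ x\in P,\ v\in L_x,\ |v|=1,\ t\in\re,\ s(x)=\lambda(t)v\}.\]
The equation cuts out $V(s)$ transversally in $S(L)\times\re$, so stably $TV(s)\cong TP-L$. The part where $t>0$ is the complement of the zero set of $s$. The part where $t\le0$ is a half-infinite cylinder over the circle bundle of $L$ on that zero set.

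Give $V(s)$ the system with one member, consisting of the function $\lambda(-t)$ and the circle which rotates $v$. The core $\{t\ge0\}$ is compact and the projection to $P$ is invariant. By (\ref{dual}) we obtain a class
\[\omega(L)\in R^0(P^{-L}).\]
A homotopy of sections and metrics gives a cobordism, so $\omega(L)$ depends only on $L$. It is natural under pull-back. If $P$ is a point then so is $V(s)$, and we fix the sign of the framing so that $\omega(L)=1$ in this case.

Thus $\omega(L)$ is a natural Thom class for $-L$, and its inverse is one for $L$. So $R$ is complex oriented. Let
\[\mu:MU\longrightarrow R\]
be the corresponding ring map. The Thom class which it assigns to $-(L_1\oplus\dots\oplus L_r)$ is $\prod\omega(L_i)$. For sections $s_i$ in general position, this product is represented by the fibre product $V(s_1,\dots,s_r)$ of the $V(s_i)$ over $P$.

\subsection{Projective bundles}
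Let $L_1,\dots,L_r$, $r\ge2$, be line bundles over a closed manifold $B$. Let $Q={\mathbb P}(L_1\oplus\dots\oplus L_r)$, and let $H$ be the dual of its tautological line bundle. The homogeneous coordinates are sections $z_i$ of $H\otimes L_i$ in general position, and stably
\[TQ\cong TB+\textstyle\sum_i H\otimes L_i.\]

\begin{Lemma}\label{toric}
The cycle $V(z_1,\dots,z_r)\to B$ represents zero in $R_*(B;TB)$, whichever stable isomorphism $TV\cong TB$ is used.
\end{Lemma}

\begin{proof}
Let $\Delta=\{t\in\re^r:\sum\lambda(t_i)^2=1\}$. There is a diffeomorphism
\[\big(S(L_1)\times_B\dots\times_BS(L_r)\big)/S^1\ \times\ \Delta\ \longrightarrow\ V(z_1,\dots,z_r).\]
It sends $([w_1,\dots,w_r],t)$ to the line spanned by the unit vector $z=(\lambda(t_i)w_i)_i$, together with $t$ and the linear maps $v_i:z\mapsto w_i$. The torus $T^r/S^1$ acts freely on the first factor. It preserves $t$ and the projection to $B$, and it contains the $r$ circles of the system. Add it as a member with function $1$. The system remains regular and its core becomes empty, so rule (c) applies.
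\end{proof}

\begin{Proposition}\label{muzero}
The map $\mu$ vanishes on $\pi_nMU$ for all $n>0$.
\end{Proposition}

\begin{proof}
Suppose that $B$ is stably complex. To compute $\mu[Q]$ we take the Thom class of $-TQ$, regard it as a cycle by (\ref{dual}), and map it to a point. This is the same as mapping $\prod\omega(H\otimes L_i)$ to $R_*(B;TB)$ and then evaluating the Thom class of $-TB$. By Lemma \ref{toric}, $\mu[Q]=0$.

Since $MU_*(BT^r)\to MU_*(BU(r))$ is onto, $\mu$ vanishes on the projectivization of any complex vector bundle of rank $r\ge2$ over a closed stably complex manifold. This includes the projective spaces and the Milnor hypersurfaces in $\CP^i\times\CP^j$, $2\le i\le j$. These manifolds generate the ring $\pi_*MU$ \cite{St}.
\end{proof}

\subsection{Passing to ordinary homology}\label{split}

\begin{Proposition}\label{HZ}
For every prime $p$ and every $m\geq0$, the unit of $R_{(p)}$ extends over the $m$-skeleton of $H\Z_{(p)}$.
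\end{Proposition}

\begin{proof}
Localize everything at $p$. Write $H_*BP=\Z_{(p)}[\ell_1,\ell_2,\dots]$, and let $v_j\in\pi_*BP$ be the Hazewinkel generators, so that
\begin{equation}\label{haz}
p\,\ell_j=v_j+\sum_{0<i<j}\ell_i\,v_{j-i}^{p^i}.
\end{equation}
Restrict $\mu$ to $BP$. Its composite with multiplication by $v_j$ is $\mu(v_j)\mu$, which is zero by Proposition \ref{muzero}. So the unit of $R$ extends over every skeleton of the cofibre $BP/v_j$. Multiplying these extensions, we see that it extends over every skeleton of
\[Y=BP\wedge BP/v_1\wedge\dots\wedge BP/v_k .\]
We claim that the Hurewicz map of $Y$ is split injective in degrees less than $2(p^{k+1}-1)$.

The homotopy ring of $BP^{\wedge(k+1)}$ is $\pi_*BP[\,t_i^{(j)}:i\ge1,\ 1\le j\le k\,]$, where $\pi_*BP$ comes from the initial factor. Multiplication by $v_j$ on the $j$-th of the other factors acts as multiplication by $u_j=\eta_R(v_j)$, written in the variables $t^{(j)}_i$. The difference $u_j-v_j$ is a polynomial in $v_1,\dots,v_{j-1}$ and the $t_i^{(j)}$. Hence $u_1,\dots,u_k$ is a regular sequence, and $\pi_*Y$ is the quotient ring
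\[\Lambda=\pi_*BP[\,t_i^{(j)}\,]/(u_1,\dots,u_k),\]
which is a polynomial ring over $\Z_{(p)}$.

The standard congruence $\eta_R(v_j)\equiv v_j$ modulo $(p,v_1,\dots,v_{j-1})$ shows by induction that $v_1,\dots,v_k\in p\Lambda$. A second induction, using (\ref{haz}), shows that the elements $\ell_1,\dots,\ell_k$ of $\Lambda\otimes\Q$ lie in $\Lambda$.

Since $v_j$ is not a zero divisor in $H_*BP$, the map $H_*BP\to H_*(BP/v_j)$ is onto. By the K\"unneth theorem, so is
\[H_*(BP^{\wedge(k+1)})=\Z_{(p)}[\ell_i,t_i^{(j)}]\longrightarrow H_*Y/\mathrm{torsion}\subset\Lambda\otimes\Q .\]
In degrees less than $2(p^{k+1}-1)$ no $\ell_i$ with $i>k$ occurs. In this range, therefore, $\Lambda\to H_*Y/\mathrm{torsion}$ is an isomorphism. This proves the claim.

Take $k$ large compared with $m$. The splittings are induced by classes in $H^i(Y;\pi_iY)$, and these define a map $Y\to\prod_{i\le m+1}\Sigma^iH(\pi_iY)$ which is an isomorphism on $\pi_i$ for $i\le m+1$. The $m$-skeleton of the factor $H(\pi_0Y)=H\Z_{(p)}$ lifts to a skeleton of $Y$, and from there it maps to $R$.
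\end{proof}

\begin{proof}[Proof of Theorem B]
The given class and the vanishing of its fundamental class are carried by a finite subcomplex of $X$. We may thus assume that $X$ is an open regular neighbourhood of a finite complex in Euclidean space.

The class is an element $z\in\pi_n(X^{-\xi})$, and under the Thom isomorphism its fundamental class is its Hurewicz image. So $z$ vanishes after smashing with the $(n+1)$-skeleton of $H\Z_{(p)}$. By Proposition \ref{HZ}, $\rho(z)$ vanishes in $R_n(X;\xi)_{(p)}$. This holds for all $p$, so $\rho(z)=0$. Now apply Lemma \ref{closed}.
\end{proof}

\section{Proof of Theorem A}

Let $G$ be $\Spin$, $SO$, $U$ or $Sp$. Fix a prime $p$ and localize all spectra at $p$. We write $h$ for the Thom class $MG\to H\Z$, and also $\mu$ for the composite $MU\to R\to R^G$. We shall prove that
\begin{equation}\label{goal}
\rho:MG\to R^G\quad\text{factors through}\quad h:MG\to H\Z .
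\end{equation}
The map induced by $h$ on $\Omega_n^G(X;\xi)=MG_n(X^{-\xi})$ is the fundamental class. So once (\ref{goal}) is known for all $p$, Theorem A follows from Lemma \ref{closed} exactly as Theorem B did.

\begin{Lemma}\label{gem}
The spectrum $R^G$ is a product of Eilenberg--Mac Lane spectra, and $\mu=\sigma h$ for some map $\sigma:H\Z\to R^G$.
\end{Lemma}

\begin{proof}
Put $\pi_m=\pi_mR^G$. Proposition \ref{HZ} and the multiplication give a map
\[H_m(R^G)=\pi_m(H\Z^{(m+1)}\wedge R^G)\longrightarrow\pi_m,\]
which is left inverse to the Hurewicz map. As above, it follows that $R^G\simeq\prod_m\Sigma^mH\pi_m$.

The homology of $MU$ is free, so $\mu$ amounts to a sequence of homomorphisms $\mu_m:H_mMU\to\pi_m$. We must show that each comes from a class in $H^m(H\Z;\pi_m)$. This is clear for $m=0$.

Let $I\subset H_*MU$ be the ideal generated by the Hurewicz images of the classes of positive degree in $\pi_*MU$. By Proposition \ref{muzero}, the composite of $\mu$ with multiplication by any such class is zero. Hence the $\mu_m$ vanish on $I$. By Quillen's splitting and (\ref{haz}),
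\[H_*MU/I=\Z_{(p)}[\ell_1,\ell_2,\dots]/(p\ell_1,p\ell_2,\dots).\]
In degree $m>0$ this group is $H_m(BP;\FF_p)$, and $h$ embeds it in $H_m(H\Z;\FF_p)$. So $\mu_m$ takes values in the subgroup $\pi_m[p]$ of elements killed by $p$, and it extends to a linear map $H_m(H\Z;\FF_p)\to\pi_m[p]$. This map defines the required cohomology class.
\end{proof}

By Lemma \ref{gem}, a map from a connective spectrum of finite type to $R^G$ is a sequence of ordinary cohomology classes. In particular it is null as soon as it induces the zero transformation of homology theories on finite complexes.

\begin{Lemma}\label{USp}
If $G$ is $U$ or $Sp$, then $\rho$ equals the composite $MG\to MU\stackrel{\mu}{\to}R^G$.
\end{Lemma}

\begin{proof}
Both maps assign multiplicative Thom classes to the negatives of $G$-bundles. By the splitting principle it suffices to compare them on $-\alpha$, where $\alpha$ is the bundle $H$ over $\CP^k$ if $G=U$, and $H\oplus\overline H$ if $G=Sp$. Let $e\in\{1,2\}$ be the complex rank of $\alpha$, and let $c$ be the difference of the two Thom classes. We show by induction on $j$ that $c$ vanishes over $\CP^j$. This is clear for $j=0$.

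For $j\ge1$ there is a stable isomorphism of real bundles
\[T\CP^j\cong\alpha+(j+1-e)H.\]
By induction, the restriction of $c$ to $\CP^j$ comes from the top cell, that is, from an element of $\pi_{2j}R^G$. Up to sign, this element is obtained by regarding $c\cdot\omega(H)^{j+1-e}$ as a cycle and mapping it to a point. We check that each of the two Thom classes contributes zero.

The Thom class given by $\rho$ is represented by $\CP^j$ with the empty system. It contributes the cycle $V(z_e,\dots,z_j)$, where $z_0,\dots,z_j$ are the homogeneous coordinates. The circle which rotates $z_0$ acts non-trivially on this manifold, and it can be added to the system with function $1$. So the contribution is zero by rule (c).

The Thom class given by $\mu$ contributes $V(z_0,\dots,z_j)$ with some framing. Here, for $G=Sp$, we use the section $\bar z_1$ of $\overline H$, which gives the same manifold and system as $z_1$. This contribution is zero by Lemma \ref{toric}.
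\end{proof}

Lemmas \ref{gem} and \ref{USp} prove (\ref{goal}) for $U$ and $Sp$. They also prove it for $\Spin$ and $SO$ when $p$ is odd, because $MSp\to M\Spin\to MSO$ are then equivalences. For $p=2$ we need more cycles.

\begin{Lemma}\label{bundle}
Let $\Gamma$ be a compact Lie group acting on a closed connected manifold $F$, with its identity component acting non-trivially. Suppose that the vertical tangent bundle of the universal $F$-bundle over $B\Gamma$ has a $G$-structure. Then, for every finite complex $X$, the composite
\[\Omega^G_*(B\Gamma\times X)\longrightarrow\Omega^G_{*+\dim F}(X)\stackrel{\rho}{\longrightarrow}R^G_{*+\dim F}(X)\]
is zero. Here the first map takes the total space of the associated $F$-bundle.
\end{Lemma}

\begin{proof}
Let $T\subset\Gamma$ be a maximal torus and let $\Gamma'$ be its normalizer. Since $\chi(\Gamma/\Gamma')=1$, the Becker--Gottlieb transfer \cite{BG} shows that $\Omega_*^G(B\Gamma'\times X)\to\Omega_*^G(B\Gamma\times X)$ is onto. So we may assume that the bundle has structure group $\Gamma'$.

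Choose a finite partition of unity $\{\varphi_i\}$ on the base, subordinate to local trivializations. The torus $T$ acts non-trivially on $F$, and each trivialization gives a fibrewise action of $T$ over $\{\varphi_i>0\}$. These actions commute, because the transition functions normalize $T$. Dividing by the kernel of the action on $F$, we obtain a system with empty core on the total space. The map to $X$ is invariant, so rule (c) applies.
\end{proof}

\subsection{Spin cobordism at the prime 2}
Let $D:M\Spin\to ko$ be the Atiyah--Bott--Shapiro orientation. Stolz \cite[Theorem B]{S} proved that, for every space $X$, the $2$-localized kernel of $\Omega_*^{\Spin}(X)\to ko_*(X)$ is the image of the first map in Lemma \ref{bundle}, with $F=\mathbb{HP}^2$ and $\Gamma=PSp(3)$. Hence $\rho$ vanishes on the fibre of $D$, and $\rho=\rho'D$ for some $\rho':ko\to R^{\Spin}$.

Let $h':ko\to H\Z$ be the natural map, so that $h=h'D$. By Lemmas \ref{gem} and \ref{USp}, the map
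\[\theta=\rho'-\sigma h':ko\longrightarrow R^{\Spin}\]
becomes zero on $MSp$. It suffices to show that $\theta$ factors through $h'$.

Recall that $h'$ embeds $H_*(ko;\FF_2)$ in $H_*(H\Z;\FF_2)$ as the subalgebra $\FF_2[\zeta_1^4,\zeta_2^2,\zeta_3,\dots]$, and that the Bockstein homology of this subalgebra is $\FF_2[\zeta_1^4]$. The class $\zeta_1^4$ comes from $H_4MSp$, because $Sq^4$ of the Thom class of $MSp$ is non-zero. As $MSp\to H\Z$ is a ring map, every power of $\zeta_1^4$ is the reduction of an integral class coming from $MSp$. Consequently the $2$-local chain complex of $ko$ splits up to homotopy as
\[C_*(ko)\simeq K\oplus\bigoplus_{i\ge0}\Z_{(2)}[4i],\]
where $K$ is a sum of shifts of $\Z/2$ and the generators of the free summands come from $MSp$.

The cohomology classes which make up $\theta$ vanish on these generators. So they factor through the projection $C_*(ko)\to K$. This projection is a family of mod $2$ cohomology classes of $ko$. It therefore extends to $C_*(H\Z)$, because $H^*(H\Z;\FF_2)\to H^*(ko;\FF_2)$ is onto. Thus $\theta$ factors through $h'$, which proves (\ref{goal}) for $\Spin$.

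\subsection{Oriented cobordism at the prime 2}
Let $\widehat{MSO}$ be the fibre of $h$, and let $\Gamma=SU(3)\rtimes\Z/2$ act on $\CP^2$, with $\Z/2$ acting by conjugation. The first map in Lemma \ref{bundle} is induced by a map of spectra which lifts to
\[\tau:MSO\wedge\Sigma^4B\Gamma_+\longrightarrow\widehat{MSO}.\]
F\"uhring \cite[Theorem 2.2]{F2} proved that in mod $2$ homology $\tau$ is a split surjection of comodules over the dual Steenrod algebra. In particular it has a section which commutes with the Bockstein.

The torsion in the integral homology of both spectra has exponent $2$. For the source this follows from the same property of $BSO$ and of $B\Gamma$, the latter being doubly covered by $BSU(3)$. The target is a wedge of shifts of $H\Z_{(2)}$ and $H\FF_2$; see \cite{St}. Both chain complexes are therefore sums of shifts of $\Z_{(2)}$ and $\Z/2$. Between such complexes, any map of mod $2$ homology which commutes with the Bockstein is induced by a chain map.

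It follows that $\tau$ is split surjective on chains up to homotopy, and hence injective in cohomology with any coefficients. By Lemma \ref{bundle}, $\rho$ vanishes on the source of $\tau$. So it vanishes on $\widehat{MSO}$. This proves (\ref{goal}) for $SO$ and completes the proof of Theorem A. \qed

\begin{Remark}{\rm
Suppose that $X$ is a manifold. For the representatives $f:N\to X$ given by Lemma \ref{closed}, the map $f$ is smooth and constant on the orbits. For such representatives the hypothesis of Theorems A and B is also necessary. Indeed, $f$ has rank less than $n$ everywhere. After a small diffeomorphism of $X$ it therefore misses the skeleton of codimension $n$ of a triangulation. It then deforms into the dual $(n-1)$-skeleton, so $f_*[N]=0$.}
\end{Remark}

\end{document}
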